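# A short proof of Larsen's eighth moment conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guralnick and Tiep proved that, in dimension $d\ge5$, a reductive subgroup of a complex classical group with the same eighth moment contains the derived group, with the single exception $2.J_2<Sp_6(\mathbb C)$. We give a short proof. The main point is that in a counterexample every nontrivial conjugacy class, modulo scalars, would have at least about $d^4/24$ elements, whereas finite simple groups generally have much smaller classes.

## 1. Introduction

Let $V=\mathbb C^d$, and let $\mathcal G$ be $GL(V)$, $O(V)$ or $Sp(V)$. Its derived group $\mathcal G'$ is $SL(V)$, $SO(V)$ or $Sp(V)$ respectively. For $G\le\mathcal G$ put $M_{2k}(G,V)=\dim\operatorname{End}_G(V^{\otimes k})$. We prove the following theorem of Guralnick and Tiep [GT, Theorem 1.4], which settled a conjecture of Larsen (see [Ka]).

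**Theorem.** *Let $d\ge5$, and let $G$ be a Zariski closed subgroup of $\mathcal G$ whose identity component is reductive (possibly trivial). Then one of the following holds:*

1. *$M_8(G,V)>M_8(\mathcal G,V)$;*
2. *$G\ge\mathcal G'$;*
3. *$d=6$, $\mathcal G=Sp(V)$ and $G=2.J_2$.*

**The known proof.** The only earlier proof I know is that of [GT], and later accounts such as [BNRT] and [FFK] quote it. It first determines the groups with minimal *fourth* moment, and then examines their higher moments. Following [MMT], it bounds the index of the normalizer of a root subgroup from below by roughly $d^2/2$. In small representations of groups of Lie type this index really is of order $d^2$, so a delicate analysis is needed and several infinite families survive. That proof uses Aschbacher's theorem, a study of normalizers of extraspecial groups, classifications of low-dimensional representations, tensor products of Weil representations, and computer calculations.

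**What is new.** We use the eighth moment from the start. A short highest weight argument (Lemma 2) gives a lower bound of order $d^4$ for *every* nontrivial conjugacy class, with no information about how its elements act on $V$. This disposes of all infinite families of simple groups at once, and none of the tools just listed is needed. The remaining groups are settled by their orders and character degrees, without computing any moment.

Quartic index bounds appear in [GT, Proposition 3.17], but under extra hypotheses on the restriction of $V$ to a subgroup, and they are applied there only after $V$ has been identified. Our bounds are in the spirit of the Fisher-type inequalities for designs [DGS, RS].

**What is assumed.** Besides textbook representation theory, we use:

- the classification of finite simple groups, with the standard description of their automorphisms and root subgroups [GLS];
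- the lower bounds of Schur and of Landazuri–Seitz–Zalesskii for degrees of projective representations, stated in §4;
- orders, character degrees and indicators from [Atlas], and one fact about $\operatorname{Aut}J_2$, stated in §5.

The proof in [GT] also rests on the classification, on such degree bounds, and on the Atlas. That paper proves further results, on fourth and sixth moments and in positive characteristic, which we do not reprove.

## 2. Facts about the classical groups

Throughout, $d\ge5$. Let $\mathcal G$ act on $E=\operatorname{End}(V)$ by conjugation. The following facts are standard.

**(A)** A normal subgroup of $\mathcal G$ that contains a non-scalar element contains $\mathcal G'$.

**(B)** $E$ is the direct sum of the scalars and one or two $\mathcal G$-submodules on which $\mathcal G'$ acts irreducibly and nontrivially. We call the latter the *summands* of $E$. They are $\mathfrak{sl}(V)$ for $GL(V)$, and the traceless parts of $S^2V$ and $\Lambda^2V$ otherwise.

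If $W$ is a summand with highest weight vector $u_0$, then $u_0\otimes u_0$ generates an irreducible submodule of $E\otimes E$, the *Cartan square* of $W$.

Table 1 lists some irreducible $\mathcal G$-submodules of $E\otimes E$, with the dimensions given by Weyl's formula [FH, §§15.5, 17.3, 19.5, 24.2]. The Cartan squares are starred. For $O(V)$ and $Sp(V)$ we have $E\otimes E\cong V^{\otimes4}$, and $[\lambda]$ denotes the traceless tensors of symmetry type $\lambda$.

**Table 1.**

| $\mathcal G$ | module | dimension |
|---|---|---|
| $GL$ | $(2,0,\dots,0,-2)$ ★ | $d^2(d-1)(d+3)/4$ |
| $GL$ | $(2,0,\dots,0,-1,-1)$ | $(d^2-1)(d^2-4)/4$ |
| $GL$ | $(1,1,0,\dots,0,-1,-1)$ | $d^2(d+1)(d-3)/4$ |
| $O$ | $[4]$ ★ | $d(d^2-1)(d+6)/24$ |
| $O$ | $[2,2]$ ★ | $d(d+1)(d+2)(d-3)/12$ |
| $O$ | $[3,1]$ | $(d^2-1)(d-2)(d+4)/8$ |
| $O$ | $\Lambda^4V$ | $d(d-1)(d-2)(d-3)/24$ |
| $Sp$ | $[4]$ ★ | $d(d+1)(d+2)(d+3)/24$ |
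| $Sp$ | $[2,2]$ ★ | $d(d-1)(d-2)(d+3)/12$ |
| $Sp$ | $[3,1]$ | $d(d+1)(d-2)(d+3)/8$ |

We note two consequences.

**(C)** For each $\mathcal G$, some listed dimension exceeds $d^4/8$. Take the first row for $GL(V)$, and $[3,1]$ otherwise.

**(D)** If $d\ge8$, every Cartan square has dimension at least $d(d^2-1)(d+6)/24$. For the orthogonal $[2,2]$ this amounts to $d^2-7d-6\ge0$. The symplectic $[2,2]$ is larger than the orthogonal one by $d$, and the other cases are clear.

## 3. Consequences of a minimal eighth moment

From now on, assume that conclusions 1 and 2 of the Theorem both fail. Since $G\le\mathcal G$, we then have $M_8(G,V)=M_8(\mathcal G,V)$. Write $\bar G$ for the image of $G$ in $PGL(V)$, and $\bar g$ for the image of $g\in G$. The group $\bar G$ acts on $E$. This section does not use the classification.

**Lemma 1.** *Every $G$-stable subspace of $E\otimes E$, or of $E$, is $\mathcal G$-stable. The group $\bar G$ is finite.*

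*Proof.* The $\mathcal G$-modules $\operatorname{End}(E\otimes E)$ and $\operatorname{End}(V^{\otimes4})$ are isomorphic. So equality of the moments gives
$$\operatorname{End}_G(E\otimes E)=\operatorname{End}_{\mathcal G}(E\otimes E).$$
As $G^\circ$ is reductive, any $G$-stable subspace is the image of a $G$-equivariant projection, and is therefore $\mathcal G$-stable. This applies in particular inside $E\cong E\otimes1$.

The rest is Larsen's argument [Ka]. The subspace $\operatorname{Lie}(G)\subseteq E$ is $G$-stable, hence an ideal of $\operatorname{Lie}(\mathcal G)$. It does not contain the simple algebra $\operatorname{Lie}(\mathcal G')$, because $\mathcal G'$ is connected and conclusion 2 fails. So it consists of scalars, and $\bar G$ is finite. ∎

**Lemma 2.** *If $d\ge8$, every nontrivial conjugacy class $C$ of $\bar G$ satisfies*
$$|C|\ \ge\ \frac{d(d^2-1)(d+6)}{24}\ >\ \max\Bigl\{4d(d+1),\ \frac{d(d^2-1)}3\Bigr\}.$$

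*Proof.* Let $\bar g\in C$. Since $g$ is not scalar, it has a nonzero component $w$ in some summand $W$ of $E$. If $\bar x\in\bar G$ centralizes $\bar g$, then $xgx^{-1}$ is a multiple of $g$, so $\bar x$ fixes the line through $w\otimes w$. Hence the span $U$ of the $G$-orbit of $w\otimes w$ has dimension at most $|C|$.

By Lemma 1, $U$ is $\mathcal G$-stable. Therefore
$$\{[u]\in\mathbb P(W): u\otimes u\in U\}$$
is a nonempty closed $\mathcal G$-stable subset of $\mathbb P(W)$. By Borel's fixed point theorem it contains the highest weight line. Thus $U$ contains the Cartan square of $W$, and (D) gives the first inequality. The second holds because $(d-1)(d+6)\ge98>96$ and $d+6>8$. ∎

**Lemma 3.** *There is a nonabelian simple group $S$ with $S\le\bar G\le\operatorname{Aut}S$. The derived group $L$ of the preimage of $S$ in $G$ is a perfect central extension of $S$, and is irreducible on $V$. The Frobenius–Schur indicator of $V|_L$ is $0$, $+1$ or $-1$ according as $\mathcal G$ is $GL(V)$, $O(V)$ or $Sp(V)$.*

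*Proof.* By Lemma 1, $\bar G\neq1$. Let $N$ be a minimal normal subgroup of $\bar G$. The fixed space $(E\otimes E)^N$ is $G$-stable, hence $\mathcal G$-stable. The kernel of the action of $\mathcal G$ on it contains non-scalar elements, so contains $\mathcal G'$ by (A).

The trace form identifies $E\otimes E$ with $\operatorname{End}(E)$. Thus every $N$-equivariant projection of $E$ commutes with $\mathcal G'$, and so $N$ is irreducible on each summand $W$. In particular $N$ is not abelian, so it is a direct product of nonabelian simple groups.

Let $S$ be one of these factors, and define $L$ as in the statement. Then $L$ is a perfect central extension of $S$, and so is finite. For each summand $W$, the space $W^S$ is $N$-stable, and $W^S\ne W$ by (A). Hence $W^S=0$. So only scalars commute with $L$, and $L$ is irreducible on $V$.

If $\bar c\in\bar G$ centralizes $S$, then $x\mapsto[x,c]$ is a homomorphism from $L$ to the scalars. It is trivial because $L$ is perfect, so $c$ is scalar. Thus $C_{\bar G}(S)=1$, which gives $N=S$ and $\bar G\le\operatorname{Aut}S$.

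The indicator is as stated if $\mathcal G$ is $O(V)$ or $Sp(V)$. If $\mathcal G=GL(V)$, the composition factors of $E|_L$ have dimensions $1$ and $d^2-1$. So $E|_L\not\cong S^2V\oplus\Lambda^2V$, and $V|_L$ is not self-dual. ∎

**Corollary 4.** *Each dimension listed for $\mathcal G$ in Table 1 is the degree of an irreducible character of $\bar G$, and so divides $|\operatorname{Aut}S|$. Moreover,*
$$d^8<64\,|\operatorname{Aut}S|.\tag{1}$$

*Proof.* The modules remain irreducible for $\bar G$ by Lemma 1. An irreducible degree divides $|\bar G|$, and its square is at most $|\bar G|$. Now use Lemma 3 and (C). ∎

## 4. The infinite families

Let $\mathcal F$ consist of the 26 sporadic groups and the 13 groups
$$A_8,\ L_3(4),\ U_3(3),\ U_4(2),\ U_4(3),\ Sp_6(2),\ \Omega_7(3),\ \Omega_8^+(2),$$
$${}^2B_2(8),\ G_2(3),\ G_2(4),\ {}^2F_4(2)',\ F_4(2).$$

**Proposition 5.** *$S$ is isomorphic to a member of $\mathcal F$.*

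*Proof.* Suppose not. By (1), $|\operatorname{Aut}S|>5^8/64>6000$. So $S$ is not $A_5$, $A_6$, $A_7$, or $L_2(q)$ with $q\le13$. By the exceptional isomorphisms, $S$ is also none of $L_3(2)$, $L_4(2)$, $Sp_4(2)'$, $PSp_4(3)$, $G_2(2)'$, ${}^2G_2(3)'$. The classification leaves two cases.

*Alternating groups.* Let $S=A_n$ with $n\ge9$. A nontrivial irreducible representation of $A_n$ has degree at least $n-1$. A faithful one of $2.A_n$ has degree at least $2^{\lfloor(n-2)/2\rfloor}\ge n-1$ [Sch]. Hence $d\ge n-1\ge8$. The 3-cycles form a class of $\bar G$ of size
$$n(n-1)(n-2)/3\le d(d^2-1)/3,$$
contrary to Lemma 2.

*Groups of Lie type.* Let $S$ be defined over $\mathbb F_q$, of characteristic $p$. Let $Z$ be a long root subgroup. For $U_3(q)$ and the Suzuki and Ree groups, this means the centre of a Sylow $p$-subgroup. Then $|Z|=q$, and $N_S(Z)$ is parabolic.

Automorphisms of $S$ permute the conjugates of $Z$, except that for $Sp_4(2^f)$, $G_2(3^f)$ and $F_4(2^f)$ they may interchange long and short root subgroups. Put $\delta=2$ in these three cases and $\delta=1$ otherwise. The $\bar G$-class of a nontrivial element of $Z$ then has size at most
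$$k=\delta\,(q-1)\,|S:N_S(Z)|.$$

Table 2 gives $k$, computed from the order formulas. It also gives a number $\ell$ such that every nontrivial irreducible complex projective representation of $S$ has degree at least $\ell$. These are the bounds of [LS, SZ] (see [KL, Table 5.3.A]), weakened in several rows. All exceptions to those bounds are among the groups already excluded.

**Table 2.** Here $E_6^+=E_6$ and $E_6^-={}^2E_6$.

| $S$ | $k$ | $\ell$ |
|---|---|---|
| $PSp_{2n}(q)$, $n\ge1$, not in the next row | $q^{2n}-1$ | $(q^n-1)/2$ |
| $Sp_4(q)$, $q\ge4$ even | $2(q^4-1)$ | $q^2$ |
| $L_n(q)$, $n\ge3$ | $(q^n-1)(q^{n-1}-1)/(q-1)$ | $q^{n-1}-1$ |
| $U_n(q)$, $n\ge3$ | $(q^n-(-1)^n)(q^{n-1}+(-1)^n)/(q+1)$ | $(q^n-q)/(q+1)$ |
| ${}^2B_2(q)$ | $(q^2+1)(q-1)$ | $(q-1)\sqrt{q/2}$ |
| ${}^2F_4(q)$ | $(q^6+1)(q^3+1)(q^2-1)$ | $q^4(q-1)\sqrt{q/2}$ |
| $\Omega_{2n+1}(q)$, $n\ge3$, $q$ odd | $(q^{2n}-1)(q^{2n-2}-1)/(q^2-1)$ | $\frac34q^{2n-2}$ |
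| $P\Omega^\pm_{2n}(q)$, $n\ge4$ | $(q^n\mp1)(q^{n-2}\pm1)(q^{2n-2}-1)/(q^2-1)$ | $\frac34q^{2n-3}$ |
| ${}^2G_2(q)$ | $(q^3+1)(q-1)$ | $\frac34q^2$ |
| $G_2(q)$ | $\delta(q^6-1)$ | $\frac34q^3$ |
| ${}^3D_4(q)$ | $(q^8+q^4+1)(q^2-1)$ | $\frac34q^5$ |
| $F_4(q)$ | $\delta(q^4+1)(q^{12}-1)$ | $\frac34q^8$ |
| $E_6^\pm(q)$ | $(q^4+1)(q^6\pm q^3+1)(q^{12}-1)$ | $\frac34q^{11}$ |
| $E_7(q)$ | $(q^6+1)(q^{14}-1)(q^{18}-1)/(q^4-1)$ | $\frac34q^{17}$ |
| $E_8(q)$ | $(q^{10}+1)(q^{24}-1)(q^{30}-1)/(q^6-1)$ | $\frac34q^{29}$ |

Our exclusions ensure that $\ell>7$ in every row, so $d\ge8$. In every row we also have $k\le4\ell(\ell+1)$:

- In row 1 this is an equality.
- In rows 2–4, $k\le2\ell(\ell+1)$.
- In rows 5 and 6, take $a=3$ and $a=11$ respectively. Then $k<q^a<2(1-1/q)^2q^a=4\ell^2$, since $q\ge8$.
- In the other rows, write $\ell=\frac34q^e$. Then $k/q^{2e}$ is less than $\frac53$ if $\delta=1$, and less than $\frac{17}8$ if $\delta=2$. So $k<\frac94q^{2e}=4\ell^2$.

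Since $\ell\le d$, the group $\bar G$ has a nontrivial class of size at most $4d(d+1)$. This contradicts Lemma 2. ∎

## 5. The groups in $\mathcal F$

All data in this section are from [Atlas]. Let $D$ be the largest integer with $D^8<64|\operatorname{Aut}S|$. By Lemma 3 and (1), $d$ is the degree of an irreducible projective representation of $S$, and $5\le d\le D$.

Twenty of the groups are excluded because their least nontrivial projective degree $m$ exceeds $D$. Their pairs $(D,m)$ are:

> $A_8$ (6, 7); $U_3(3)$ (5, 6); ${}^2B_2(8)$ (6, 14); $G_2(3)$ (12, 14); ${}^2F_4(2)'$ (14, 26); $M_{11}$ (5, 10); $M_{12}$ (7, 10); $M_{22}$ (9, 10); $M_{23}$ (12, 22); $M_{24}$ (18, 23); $J_1$ (7, 56); $J_3$ (16, 18); $J_4$ (522, 1333); $HS$ (16, 22); $He$ (29, 51); $O'N$ (52, 342); $HN$ (116, 133); $Ly$ (206, 2480); $Th$ (221, 248); $Fi_{23}$ (356, 782).

For the other nineteen, Table 3 lists all irreducible projective degrees $d$ with $5\le d\le D$. The indicator determines $\mathcal G$, by Lemma 3. The last column gives a prime power that divides a dimension listed for $\mathcal G$ in Table 1 but does not divide $|\operatorname{Aut}S|$. Each such entry contradicts Corollary 4.

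**Table 3.**

| $S$ | $D$ | $d$ | $\mathcal G$ | obstruction |
|---|---|---|---|---|
| $U_4(2)$ | 6 | 5; 6 | $GL$; $O$ | 7; 7 |
| $L_3(4)$ | 7 | 6 | $GL$ | $3^4$ |
| $Sp_6(2)$ | 9 | 7; 8 | $O$ | 13; $7^2$ |
| $\Omega_8^+(2)$ | 22 | 8 | $O$ | $7^2$ |
| $G_2(4)$ | 20 | 12 | $Sp$ | 11 |
| $\Omega_7(3)$ | 29 | 27 | $GL$ | 29 |
| $F_4(2)$ | 159 | 52 | $O$ | 53 |
| $McL$ | 24 | 22 | $O$ | 23 |
| $Co_3$ | 48 | 23 | $O$ | 29 |
| $Co_2$ | 84 | 23 | $O$ | 29 |
| $Ru$ | 41 | 28 | $GL$ | 31 |
| $Fi_{22}$ | 97 | 78 | $O$ | 79 |
| $Fi_{24}'$ | 1886 | 783 | $GL$ | 131 |
| $B$ | 26797 | 4371 | $O$ | 1093 |
| $M$ | $<10^7$ | 196883 | $O$ | 1823 |
| $Co_1$ | 357 | 24; 276; 299 | $O$ | see (a); 277; 149 |
| $Suz$ | 52 | 12 | $GL$ | see (b) |
| $U_4(3)$ | 14 | 6 | $GL$ | see (c) |
| $J_2$ | 9 | 6 | $Sp$ | see (d) |

Four cases remain. By Corollary 4 and Clifford theory, for each dimension $n$ listed for $\mathcal G$ in Table 1, the group $S$ has an irreducible character of degree $n/j$ for some divisor $j$ of $|\operatorname{Out}S|$.

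**(a)** Let $S=Co_1$ and $d=24$. Here $\operatorname{Out}S=1$, and we take $n=\dim\Lambda^4V=10626$. The degrees of $S$ begin $1,276,299,1771,8855,17250$, so $10626$ does not occur.

**(b)** Let $S=Suz$ and $d=12$. Here $|\operatorname{Out}S|=2$, and we take $n=d^2(d+1)(d-3)/4=4212$. The degrees of $S$ begin $1,143,364,780,1001,3432,5005$, so neither $4212$ nor $2106$ occurs.

**(c)** Let $S=U_4(3)$ and $d=6$. Here $|\operatorname{Out}S|=8$, and $n=d^2(d-1)(d+3)/4=405$ is odd, so $j=1$. The distinct degrees of $S$ begin $1,21,35,90,140,189,210,280,315,420$, so $405$ does not occur.

**(d)** Therefore $S=J_2$, $d=6$, $\mathcal G=Sp(V)$ and $L=2.J_2$. The outer automorphism of $J_2$ interchanges the two irreducible characters of degree 6 of $L$. Conjugation by $G$ fixes the character of $V|_L$, so $\bar G=S$. The only scalars in $Sp(V)$ are $\pm1$, and they lie in $L$. Hence $G=L=2.J_2$.

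This is conclusion 3, and the Theorem is proved. ∎
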